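\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1.2in,vmargin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Drag}{\mathcal{D}}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Stationary supersonic wakes]{Stationary Supersonic Wakes for the Gross--Pitaevskii Equation in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flow of a Gross--Pitaevskii condensate in $\R^3$ past a potential obstacle $U$ at a speed $c$ larger than the speed of sound $\sqrt2$. For every such $c$, and every sufficiently small Schwartz function $U$ symmetric about the direction of motion, we construct a stationary flow that tends to the uniform state at infinity and satisfies the outgoing radiation condition. Its far field is a ship wave pattern outside the Mach cone. The drag is an explicit positive quadratic form in the outgoing data, and its leading term is the law that Astrakharchik and Pitaevskii obtained from the linearized equation. The proof adapts the treatment of outgoing data for nonlinear Helmholtz eigenfunctions, due to Gell-Redman, Hassell and Shapiro, to a quadratic nonlinearity and a singular characteristic surface.
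\end{abstract}

\maketitle

\section{Introduction and statement of results}

Consider the Gross--Pitaevskii equation
$$
i\partial_t\Psi+\Delta\Psi+(1-|\Psi|^2)\Psi=U(x-cte_1)\Psi
$$
on $\R^3$, where $\Delta=\sum\partial_j^2$ and the real potential $U$ models an obstacle moving with speed $c$. The flows $\Psi=\psi(x-cte_1)$ that are stationary relative to the obstacle solve
\begin{equation}\label{eq:GP}
-ic\,\partial_1\psi+\Delta\psi+(1-|\psi|^2)\psi=U\psi,\qquad \psi\to1\ \text{ as }|x|\to\infty,
\end{equation}
and the drag that they exert on it is
$$
\Drag=\int_{\R^3}U\,\partial_1|\psi|^2\,dx .
$$
We are concerned with speeds above the speed of sound, $c>\sqrt2$. According to Landau's criterion, this is the regime in which even a weak obstacle should emit Cherenkov radiation and feel a drag. The basic rigorous result in this regime is negative.

\begin{theorem*}[Gravejat \cite{Gr03}; see also \cite{Ma08}]
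If $c>\sqrt2$ and $U=0$, every travelling wave of speed $c$ with finite energy $\int|\nabla\psi|^2+\frac12(1-|\psi|^2)^2$ is constant.
\end{theorem*}

Stationary flows past an obstacle have been constructed at subsonic speeds, see for example \cite{Ma03, LW19}. Supersonic ones are understood in one dimension, where \eqref{eq:GP} is an ordinary differential equation \cite{LP01}. In higher dimensions the supersonic wake and its drag have been computed from the linearized equation \cite{AP04, CHCS06, GSK08} and studied numerically, recently in \cite{GVC26}. The theorems on Cherenkov friction in \cite{FG14, Le20} concern a particle coupled to a linear field. To our knowledge it has not been shown that the nonlinear problem \eqref{eq:GP}, for a prescribed obstacle in dimension greater than one, has a solution carrying such a wake. We prove this here for weak axisymmetric obstacles in $\R^3$, at every supersonic speed.

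Write $x=(x_1,y)$ and $r=|y|$, with dual variable $\xi=(\omega,\eta)$, and put $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. A function is \emph{axisymmetric} if it depends only on $(x_1,r)$. The characteristic set of the linearization of \eqref{eq:GP} at $\psi=1$ is
$$
\Sigma=\{P=0\},\qquad P(\xi)=|\xi|^4+2|\xi|^2-c^2\omega^2 .
$$
It is the surface of revolution $|\eta|=\kappa(\omega)$, $|\omega|\le\omega_0$, where
\begin{equation}\label{eq:kappa}
p(\omega)=\sqrt{1+c^2\omega^2}-1,\qquad \kappa(\omega)^2=p(\omega)-\omega^2,\qquad \omega_0=\sqrt{c^2-2}.
\end{equation}
We measure the obstacle by $\|U\|=\|\ang{x}^3U\|_{H^3(\R^3)}$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $c>\sqrt2$. There is $\mu_0>0$ such that, for every real axisymmetric Schwartz function $U$ with $\|U\|\le\mu_0$, problem \eqref{eq:GP} has a smooth, axisymmetric, nowhere vanishing solution $\psi$ with $|\psi-1|\le C\|U\|\ang{r}^{-1/2}$. There is a function $a\in L^2(0,\omega_0)$ such that
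\begin{equation}\label{eq:far}
|\psi(x_1,y)|-1=\frac{1}{\pi\sqrt r}\Re\int_0^{\omega_0}a(\omega)e^{i(\omega x_1+\kappa(\omega)r)}\,d\omega+o(r^{-1/2})
\end{equation}
in $L^2(\R_{x_1})$ as $r\to\infty$, and
\begin{equation}\label{eq:alin}
a(\omega)=-\frac{e^{i\pi/4}}{\sqrt{8\pi\kappa}}\,\frac{p}{2(1+p)}\,\hat U(\omega,\kappa,0)+O_{L^2}(\|U\|^2).
\end{equation}
The solution is unique among small outgoing solutions, in the sense given in Section~\ref{sec:proof}.
\end{theorem}

We call $a$ the outgoing data of $\psi$. The absence from \eqref{eq:far} of the waves $e^{i(\omega x_1-\kappa r)}$, $\omega>0$, whose group velocity points towards the axis, is the radiation condition. The outgoing data determine both the drag and the shape of the wake.

\begin{theorem}\label{thm:drag}
The solution of Theorem~\ref{thm:main} has drag
\begin{equation}\label{eq:drag}
\Drag=8\int_0^{\omega_0}\frac{\omega\kappa(1+p)}{p}|a|^2\,d\omega
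=\frac1{4\pi}\int_0^{\omega_0}\frac{\omega p}{1+p}\,|\hat U(\omega,\kappa,0)|^2\,d\omega+O(\|U\|^3).
\end{equation}
If $a\neq0$, its energy is infinite. Moreover, up to an error $o(r^{-1/2})$ in $L^2(\R_{x_1})$, the function $|\psi|-1$ vanishes in the Mach cone $\{x_1\le-r\sqrt{c^2/2-1}\}$, and outside this cone it equals
\begin{equation}\label{eq:ship}
\frac1r\sqrt{\frac{2}{\pi|\kappa''(\omega)|}}\ \Re\Big(a(\omega)e^{i(\omega x_1+\kappa(\omega)r-\pi/4)}\Big),\qquad\text{where }\kappa'(\omega)=-\frac{x_1}{r}.
\end{equation}
\end{theorem}

In particular, if $\hat U$ does not vanish identically on $\Sigma$, for instance if $\int U\ne0$, then the obstacle $tU$ has strictly positive drag for all small $t\neq0$. If $\hat U$ is replaced on $\Sigma$ by a constant $g$, as is appropriate for a narrow obstacle, the main term in \eqref{eq:drag} becomes $g^2c^2(1-2/c^2)^2/8\pi$, the law of Astrakharchik and Pitaevskii \cite{AP04}. Axisymmetry covers spherical obstacles, and it is used in an essential way. We do not treat obstacles without this symmetry, nor the dynamical stability of the wake.

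The approach comes from the work of Gell-Redman, Hassell and Shapiro \cite{GHS20} on nonlinear Helmholtz equations, which builds on \cite{GHSZ20}. There the solution is a fixed point of a map involving the outgoing resolvent, and products are controlled using angular (``small module'') regularity. Their key idea is to estimate the outgoing data not as a limit at infinity, which loses regularity, but as the adjoint Poisson operator applied to the source. The outgoing data then lie in the same class as the data one started with. For constant coefficients the adjoint Poisson operator is the restriction of the Fourier transform to $\Sigma$. We take the source as the unknown, build this restriction into its norm, and show that the nonlinear terms return outgoing data in the class of their inputs. Rotation about the axis takes the place of the small module.

The theorems of \cite{GHS20, GHSZ20} do not apply to \eqref{eq:GP}. In three dimensions they require a nonlinearity of degree greater than $3$, and the $L^p$ method of Guti\'errez \cite{Gu04}, as refined by Mandel \cite{Man19}, requires degree greater than $5/2$. Here the nonlinearity is quadratic, so the source is only of size $|x|^{-2}$, and no general restriction theorem gives it a trace on $\Sigma$. There are also three-wave resonances, and $\Sigma$ has a conic point. The trace exists because resonant waves in a meridian plane always cross transversally (Lemma~\ref{lem:geom}). This transversality degenerates at the conic point, where it is compensated by the vanishing of the nonlinear coupling at zero frequency.

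Section~\ref{sec:res} describes the characteristic set and the outgoing resolvent. Section~\ref{sec:map} contains the mapping properties of the resolvent, the formula for the outgoing data, and the nonlinear estimate. The central result there is Lemma~\ref{lem:conv}. The theorems are deduced in Section~\ref{sec:proof}.

Several other ideas in the proof are borrowed. The dyadic spaces are modelled on those of Agmon and H\"ormander \cite{AH76}, and the use of transversality to bound convolutions of measures on plane curves goes back to Fefferman \cite{Fe70}. Comparing frequency resonance with equality of group velocities is the principle of \cite{GMS09}. For finite energy solutions of the time-dependent Gross--Pitaevskii equation, the resonances and the low frequency null structure were exploited in \cite{GNT09}, and angular regularity in \cite{GHN18}.

\section{Fourier analysis of the outgoing resolvent}\label{sec:res}

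Implicit constants may depend on $c$, and on $N$, which denotes an arbitrarily large exponent. The letters $\rho,\ell,L$ denote elements of $\{1,2,4,\dots\}$. A tilde denotes the Fourier transform in $x_1$ alone.

\subsection{Hydrodynamic variables}
Write $\psi=(1+b)e^{i\varphi}$, $v=\nabla\varphi$ and $z=(b,v)$. Where $b>-1$, the equation in \eqref{eq:GP} is equivalent to
\begin{equation}\label{eq:lin}
\Delta b-2b+c\,\partial_1\varphi=F_0,\qquad \Delta\varphi-c\,\partial_1b=\dv F',
\end{equation}
with the source $F=(F_0,F')=\mathcal N(z)$ given by
\begin{equation}\label{eq:N}
\begin{gathered}
F_0=U(1+b)+3b^2+b^3-c\,bv_1+(1+b)|v|^2,\\
F'=\tfrac c2b^2e_1-(2b+b^2)v .
\end{gathered}
\end{equation}
We call a pair such as $z$ or $F$ axisymmetric if its scalar part is invariant, and its vector part equivariant, under the orthogonal maps fixing $e_1$. The map $\mathcal N$ preserves this property. The Fourier transform of \eqref{eq:lin} gives
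\begin{equation}\label{eq:Q}
P\hat b=-|\xi|^2\hat F_0+c\omega\,\xi\cdot\hat F',\qquad
P\hat\varphi=ic\omega\hat F_0-i(|\xi|^2+2)\,\xi\cdot\hat F'.
\end{equation}
Thus $P\hat z=Q\hat F$ and $P\hat\varphi=Q^\flat\hat F$, where the entries of $Q$ and $Q^\flat$ are polynomials of degree at most four. They vanish at $\xi=0$ to second order for $Q$, and to first order for $Q^\flat$.

\subsection{The characteristic set}
We use $\zeta=(\omega,k)$ for points of the plane, and let
$$
\Gamma=\{\zeta\in\R^2:\ |\omega|\le\omega_0,\ |k|=\kappa(\omega)\}
$$
be the meridian section of $\Sigma$. It is a figure eight, $\Gamma=\Gamma_+\cup(-\Gamma_+)$, where $\Gamma_+$ is the zero set of
$$
\Theta(\zeta)=H(|\zeta|)-c\omega,\qquad H(s)=s\sqrt{2+s^2}.
$$
Since $H'>0$ and $H''>0$ for $s>0$, the set $\{\Theta\le0\}$ is strictly convex. On $\Gamma_+\setminus\{0\}$ we have $\zeta\cdot\nabla\Theta>0$, and the curvature does not vanish. The tangent is vertical only at the \emph{poles} $(\pm\omega_0,0)$. By \eqref{eq:kappa},
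$$
\kappa^2/\omega^2=c^2/2-1-c^4\omega^2/8+O(\omega^4).
$$
So two analytic branches cross transversally at the origin, each the graph of an odd function $g$ with $g'(0)\ne0$ and $g'''(0)\neq0$. In particular $\Gamma$ is the image of a regular closed analytic curve.

\begin{lemma}\label{lem:geom}
If $\zeta_1$, $\zeta_2$ and $\zeta_1+\zeta_2$ belong to $\Gamma\setminus\{0\}$, the tangents to $\Gamma$ at these three points are pairwise non-parallel.
\end{lemma}

\begin{proof}
Using $\Gamma=-\Gamma$ and relabelling, we may assume that $\zeta_1,\zeta_2$ and $\zeta_3=\zeta_1+\zeta_2$ lie on $\Gamma_+$. Suppose that the tangents at $\zeta_1$ and $\zeta_3$ are parallel. Then some linear form $\lambda$ attains its strict minimum over $\{\Theta\le0\}$ at $\zeta_1$ and its maximum at $\zeta_3$. Hence $\lambda(\zeta_1)<\lambda(0)=0$, so $\lambda(\zeta_2)>\lambda(\zeta_3)$, which is absurd. The same argument applies to $\zeta_2$ and $\zeta_3$.

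For the remaining pair, put $s_i=|\zeta_i|$ and $t_i=\sqrt{2+s_i^2}=c\omega_i/s_i$, and let $\gamma$ be the cosine of the angle between $\zeta_1$ and $\zeta_2$. We have $H(s_3)=H(s_1)+H(s_2)$. Square this, using $H(s)^2=(1+s^2)^2-1$ and $s_3^2=s_1^2+s_2^2+2s_1s_2\gamma$. The result is
\begin{equation}\label{eq:reson}
t_1t_2=s_1s_2(1+2\gamma^2)+2(1+s_1^2+s_2^2)\gamma .
\end{equation}
As $t_1t_2>s_1s_2$ and $1+s_1^2+s_2^2+s_1s_2\gamma>0$, this forces $\gamma>0$. Now
$$
\nabla\Theta(\zeta_i)=\frac{2(1+s_i^2)}{t_i}\frac{\zeta_i}{s_i}-c\,(1,0).
$$
The $2\times2$ matrix with entries $t_i\,\nabla\Theta(\zeta_i)\cdot\zeta_j/s_j$ therefore has diagonal entries $s_i^2$. By \eqref{eq:reson}, its entries for $j\ne i$ are
$$
2(1+s_i^2)\gamma-t_1t_2=-s_1s_2(1+2\gamma^2)-2s_j^2\gamma<-s_1s_2 .
$$
Its determinant is negative, so the two normals are linearly independent.
\end{proof}

\subsection{Dyadic decomposition of the resolvent}
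For $|\omega|>\omega_0$ we take $\kappa(\omega)$ on the positive imaginary axis. Then
$$
P=(|\eta|^2-\kappa^2)(|\eta|^2+\nu^2),\qquad \nu=\sqrt{\omega^2+2+p}.
$$
The outgoing fundamental solution of $P(\omega,D_y)$ on $\R^2$ is
$$
E_\omega(y)=\frac{i}{8(1+p)}\Big(H_0^{(1)}(\kappa r)-H_0^{(1)}(i\nu r)\Big)\quad(\omega>0),\qquad E_{-\omega}=\overline{E_\omega}.
$$
This amounts to replacing $c\omega$ by $c\omega+i0$ in $P$. It is the choice obtained in the linear theory by switching the obstacle on slowly in the distant past \cite{Li78}. Let $K_\omega=Q(\omega,D_y)E_\omega$.

Fix a smooth radial function $\chi_1(y)$, equal to $1$ for $r\le1$ and to $0$ for $r\ge2$, and set $\chi_L(y)=\chi_1(y/L)-\chi_1(2y/L)$ for $L\ge2$. Let $M_L(\omega,\cdot)$ be the Fourier transform in $y$ of $\chi_LK_\omega$. Define $M_L^\flat$ in the same way from $Q^\flat$. We shall use the functions
$$
\delta(\omega,k)=\big||k|-\kappa(\omega)\big|,\qquad q(\omega)=|\omega_0^2-\omega^2|^{1/2},\qquad \Lambda=1+\log_+\frac1{qL},
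$$
and write $\delta(\xi)=\delta(\omega,|\eta|)$. For $|\omega|\le2\omega_0$ we have $|\kappa|\approx|\omega|q$. The set $\{\delta\le1\}$ is bounded, and on it $\operatorname{dist}(\zeta,\Gamma)\lesssim\delta(\zeta)$.

We recall two classical facts. First, for $t\ge0$,
\begin{equation}\label{eq:J}
J_m(t)=\sum_\pm e^{\pm it}j_{m,\pm}(t),\qquad |j_{m,\pm}^{(l)}(t)|\le C_{m,l}\ang{t}^{-1/2-l}.
\end{equation}
Second, on the positive real and imaginary axes, $h(t)=e^{-it}H_0^{(1)}(t)$ satisfies $|h^{(l)}|\le C_l|t|^{-1/2-l}$ for $|t|\ge1$. For $|t|\le1$ it satisfies $|h|\lesssim1+|\log|t||$, and $|h^{(l)}|\le C_l|t|^{-l}$ when $l\ge1$.

\begin{lemma}\label{lem:kernel}
For every $N$,
\begin{equation}\label{eq:ML}
|M_L(\xi)|\lesssim \mathbf 1_{\{|\omega|\le2\omega_0\}}\,\frac{|\omega|+L^{-1}}{q+L^{-1}}\,\Lambda\,L\ang{L\delta}^{-N}+L^{-N}.
\end{equation}
The same holds for $M^\flat_L$ with the factor $|\omega|+L^{-1}$ omitted.
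\end{lemma}

\begin{proof}
For $|\omega|\ge2\omega_0$ we have $P\gtrsim\ang\xi^4$, so $Q/P$ is bounded with all its derivatives. Up to a constant, $M_L$ is its convolution in $\eta$ with $\hat\chi_L$. For $L\geq2$ all moments of $\hat\chi_L$ vanish, and thus $M_L=O(L^{-N})$.

Let $0<\omega\le2\omega_0$ and $L\ge2$; negative $\omega$ follows by conjugation. The term $H_0^{(1)}(i\nu r)$ decays exponentially and contributes $O(L^{-N})$. We claim that the Fourier transform of $\chi_L\partial_y^\alpha H_0^{(1)}(\kappa r)$ is
\begin{equation}\label{eq:Hank}
O\big((|\kappa|+L^{-1})^{|\alpha|-1}L\ang{L\delta}^{-N}\big),
\end{equation}
with an additional factor $1+\log_+(1/|\kappa|L)$ when $\alpha=0$. If $|\kappa|L\le1$, or $\kappa$ is imaginary, the function is $L^{-|\alpha|}\ang{L|\kappa|}^{-N}$, times this logarithm when $\alpha=0$, times a member of a bounded family of test functions of $y/L$. This gives \eqref{eq:Hank}.

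If $\kappa$ is real and $\kappa L\ge1$, the function is a finite sum of terms $\kappa^{|\alpha|}\chi_Le^{i\kappa r}e^{im\vartheta}h_m(\kappa r)$. Here $\vartheta$ is the polar angle of $y$, and $h_m$ is a symbol of order $-1/2$. Integrating in $\vartheta$, inserting \eqref{eq:J} and integrating by parts in $r$ gives the bound
$$
\kappa^{|\alpha|}L^2(\kappa L)^{-1/2}\ang{L|\eta|}^{-1/2}\ang{L\delta}^{-N}.
$$
Since $\ang{L\kappa}\lesssim\ang{L|\eta|}\ang{L\delta}$, the claim follows.

Each monomial $\omega^j\eta^\alpha$ of $Q$ has $j+|\alpha|\ge2$, and each monomial of $Q^\flat$ has $j+|\alpha|\geq1$. Near $\omega=0$ we have $|\kappa|\approx|\omega|$, and the logarithm is absorbed through $|\omega|\log_+(1/|\omega|L)\lesssim L^{-1}$. Elsewhere $|\kappa|\approx q$. This proves the lemma for $L\ge2$.

For $L=1$, split the multiplier with a cutoff in $\eta$ equal to one on a large ball. The outer part is bounded, and so is its convolution with $\hat\chi_1$. The kernel of the inner part, with all its derivatives, is $O(\Lambda)$ on $r\le2$. Indeed, $|\nabla E_\omega|\lesssim1+r^{-1}$ and $|E_\omega|\lesssim1+|\log|\kappa||+|\log r|$, and $E_\omega$ occurs undifferentiated only with a factor $\omega$. The inner part therefore contributes $O(\Lambda\ang\eta^{-N})$.
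\end{proof}

\section{Mapping properties of the resolvent and the outgoing data}\label{sec:map}

Fix $\epsilon=1/400$, and write $F_\ell=\chi_\ell F$. Let $\Y$ be the Banach space of axisymmetric functions $F:\R^3\to\R^4$ with finite norm
\begin{multline}\label{eq:Y}
\|F\|_\Y=\sup_\ell\Big(\ell^{1/8}\|F_\ell\|_{H^3}+\ell^{-2}\|\hat F_\ell\|_{L^\infty}\\
+\ell^{\epsilon}\big\|(|\eta|+\ell^{-1})^{1/2}|\xi|^{3/4}\hat F_\ell\big\|_{L^\infty(\{\delta\le\ell^{-1/40}\})}\Big).
\end{multline}
The first two terms permit a slowly decaying source. The last term controls the outgoing data of each dyadic piece. Note that $\hat F_\ell(\omega,\cdot)$ is smooth for almost every $\omega$, so it can be restricted to $\Sigma$.

For axisymmetric $f$, define a function on the plane by
$$
[f](\omega,k)=|k|^{1/2}|\hat f(\omega,\eta)|,\qquad |\eta|=|k|.
$$
Let $\|w\|_*=\|\ang\zeta^3w\|_{L^2(\R^2)}$, so that $\|[f]\|_*\approx\|f\|_{H^3}$. Each Cartesian component of $f$ contains only the angular modes $|m|\le1$. Fourier inversion in polar coordinates and \eqref{eq:J} therefore give
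\begin{equation}\label{eq:point}
r^{1/2}|\tilde f(\omega,y)|\lesssim\int[f](\omega,k)\,dk,\qquad
r^{1/2}|\widetilde{\nabla f}(\omega,y)|\lesssim\int\ang\zeta[f](\omega,k)\,dk .
\end{equation}

For $F\in\Y$, let $z_{L,\ell}$ be the function with Fourier transform $M_L\hat F_\ell$. Let
$$
A_1=\{r\le4\},\qquad A_\rho=\{\rho/4\le r\le4\rho\}\quad(\rho\ge2).
$$
Denote by $I_\rho$ the set of pairs $(L,\ell)$ such that the largest of $\rho,L,\ell$ is at most $64$ times the second largest. By the supports of $\chi_L$ and $\chi_\ell$, the function $z_{L,\ell}$ vanishes on $A_\rho$ unless $(L,\ell)\in I_\rho$. Put $R=\max(\rho,\ell)$. Then $I_\rho$ has $O(\log2\ell)$ elements with a given $\ell$, and $O(\log2R)$ elements with a given $R$. We define
$$
z^\rho=\sum_{(L,\ell)\in I_\rho}z_{L,\ell},
$$
and we define the \emph{outgoing resolvent} by $\Res F=z^\rho$ on $A_\rho$. Convergence is part of the next proposition. Its statement uses
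$$
\beta(\omega)=|\omega|^{1/4}q(\omega)^{\epsilon/2-1}\mathbf 1_{\{|\omega|\le2\omega_0\}},\qquad
W_\sigma=\sigma^{-1}\beta(\omega)\mathbf 1_{\{\delta\le\sigma\}},\qquad \phi_\rho(k)=\rho\ang{\rho k}^{-100}.
$$
We have $\beta\in L^2(\R)$ and $\beta/\omega\in L^1(\R)$. Convolution with $\phi_\rho$ is always in the variable $k$ only.

\begin{proposition}\label{prop:lin}
Let $\|F\|_\Y\le1$. For $(L,\ell)\in I_\rho$,
\begin{equation}\label{eq:atom}
[z_{L,\ell}]\lesssim\ell^{-\epsilon/2}\beta(\omega)L\ang{L\delta}^{-100}+w_{L,\ell},\qquad \|w_{L,\ell}\|_*\lesssim R^{-1/80},
\end{equation}
where the first term can be omitted if $L\le R^{1/20}$. Consequently
\begin{equation}\label{eq:major}
\phi_\rho*[z^\rho]\lesssim\sum_{\sigma}W_\sigma+w_\rho,\qquad\|w_\rho\|_*\lesssim\rho^{-1/100},
\end{equation}
the sum being over dyadic $\sigma\in[\rho^{-1},1]$.
\end{proposition}

\begin{proof}
We have $[z_{L,\ell}]\le|M_L|[F_\ell]$. Suppose first that $L\le R^{1/20}$, so that $\ell\approx R$. By \eqref{eq:ML},
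$$
|M_L|\lesssim1+L^2\Lambda\ang k^{-N}\mathbf 1_{\{|\omega|\le2\omega_0\}}.
$$
Where $q\ge R^{-10}$ we have $\Lambda\lesssim\log2R$, and the first term of \eqref{eq:Y} bounds the $\|\cdot\|_*$ norm by $CR^{1/10-1/8}\log2R$. The set of $\omega$ with $q<R^{-10}$ has measure $O(R^{-20})$, and there the second term of \eqref{eq:Y} gives $O(R^{-1})$. This proves \eqref{eq:atom} in this case.

Now let $L>R^{1/20}$. The term $L^{-N}$ in \eqref{eq:ML} contributes $O(R^{-1})$ to $\|w_{L,\ell}\|_*$. So does the region $\delta>\ell^{-1/40}$, since there $L\delta>L^{1/2}$, while $|\hat F_\ell|\le\ell^2$ and $\Lambda$ is bounded in $L^2(|\omega|\le2\omega_0)$. In the remaining region the third term of \eqref{eq:Y} gives
$$
[F_\ell]\le\ell^{-\epsilon}|\zeta|^{-3/4}\Big(\frac{|k|}{|k|+\ell^{-1}}\Big)^{1/2}\le\ell^{-\epsilon}|\zeta|^{-3/4}\min\big(1,(\ell|k|)^{\epsilon/2}\big).
$$
On the strip $|\omega|\le\omega_0/2L$, the contribution to $[z_{L,\ell}]$ is then $O(|\zeta|^{-3/4}\ang{Lk}^{-N})$. Its $\|\cdot\|_*$ norm is $O(L^{-1/4})=O(R^{-1/80})$. Off the strip we use the three inequalities
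\begin{gather*}
(|\omega|+L^{-1})|\zeta|^{-3/4}\lesssim|\omega|^{1/4},\qquad |k|\lesssim(q+L^{-1})\ang{L\delta},\\
\Lambda\,(q+L^{-1})^{\epsilon/2-1}\lesssim q^{\epsilon/2-1},
\end{gather*}
and obtain the first term of \eqref{eq:atom}.

To deduce \eqref{eq:major}, put $L'=\min(L,\rho)$. Since $\delta$ is $1$-Lipschitz in $k$,
$$
\phi_\rho*\big(L\ang{L\delta}^{-100}\big)\lesssim L'\ang{L'\delta}^{-50}.
$$
The sum of $\ell^{-\epsilon/2}$ over the pairs in $I_\rho$ with a given $L'$ is bounded. On $\{\delta\le1\}$, the first terms in \eqref{eq:atom} thus add up to at most $C\beta/(\delta+\rho^{-1})\lesssim\sum_\sigma W_\sigma$. On $\{\delta>1\}$ their sum has $\|\cdot\|_*$ norm $O(\rho^{-1})$, because $L'\ge\rho^{1/20}$. Finally, $\sum_{I_\rho}R^{-1/80}\lesssim\rho^{-1/100}$, and convolution with $\phi_\rho$ is bounded for $\|\cdot\|_*$ uniformly in $\rho$.
\end{proof}

We next read off the outgoing data from the source. Formula \eqref{eq:a} is the counterpart of the adjoint Poisson operator in \cite{GHS20}.

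\begin{proposition}\label{prop:out}
Let $F\in\Y$ and $z=(b,v)=\Res F$. Then $z$ is real, axisymmetric and $C^1$, and $v=\nabla\varphi$ for a real axisymmetric function $\varphi$ such that \eqref{eq:lin} holds. The functions $\varphi,z,\nabla z$ tend to zero as $|x|\to\infty$, and
\begin{equation}\label{eq:decay}
|\varphi|+|z|+|\nabla z|\lesssim\ang r^{-1/2}\|F\|_\Y .
\end{equation}
For $0<\omega<\omega_0$ put $\xi=(\omega,\kappa y/r)$ and
\begin{equation}\label{eq:a}
a(\omega)=\frac{e^{i\pi/4}}{\sqrt{8\pi\kappa}}\ \sum_\ell\frac{-p\,(\hat F_\ell)_0(\xi)+c\omega\,\xi\cdot(\hat F_\ell)'(\xi)}{2(1+p)},
\end{equation}
and put $a=0$ for $\omega>\omega_0$. Then $a$ does not depend on $y$, $|a|\lesssim\beta\|F\|_\Y$, and
\begin{equation}\label{eq:conv}
r^{1/2}\big(\tilde b,\widetilde{\nabla b},\tilde v\big)(\omega,y)-e^{i\kappa r}a(\omega)\Big(1,\ i\xi,\ \frac{c\omega}p\xi\Big)\longrightarrow0
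\end{equation}
in $L^2((0,\infty)_\omega)$ as $r\to\infty$.
\end{proposition}

\begin{proof}
Normalize $\|F\|_\Y=1$. By \eqref{eq:atom}, the sum over $I_\rho$ of $\|\ang\zeta^{3/2}[z_{L,\ell}]\|_{L^1}$ is bounded uniformly in $\rho$. Hence $z^\rho$ and $\nabla z^\rho$ have integrable Fourier transforms, and \eqref{eq:point} gives \eqref{eq:decay} for $z$ and $\nabla z$.

Define $\varphi$ in the same way, using $M_L^\flat$. The proof of \eqref{eq:atom} changes in two places. The weight $\beta$ becomes $\beta/|\omega|$, which is integrable. The strip term is multiplied by $L$, after which its weighted $L^1$ norm is $O(L^{-1/4})$. So the same conclusions hold for $\varphi$. Decay as $|x|\to\infty$ follows from \eqref{eq:decay} and the Riemann--Lebesgue lemma. For a single piece $F_\ell$ we have $\tilde z=K_\omega*\tilde F_\ell$, so $v=\nabla\varphi$ and \eqref{eq:lin} hold by \eqref{eq:Q}. Both identities survive the locally uniformly convergent sum over $\ell$. The functions are real because $K_{-\omega}=\overline{K_\omega}$.

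By \eqref{eq:Y} and $(\kappa+\ell^{-1})^{-1/2}\le\kappa^{-1/2}(\kappa\ell)^{\epsilon/2}$, the term with index $\ell$ in \eqref{eq:a} is $O(\ell^{-\epsilon/2}\beta)$. It is independent of $y$ by symmetry. By \eqref{eq:point} and \eqref{eq:atom}, the pieces with $\ell\ge\ell_0$ contribute $O(\ell_0^{-\epsilon/4})$ to the $L^2$ norm in \eqref{eq:conv}, uniformly in $y$. It therefore suffices to treat one piece $F_\ell$.

For this piece the source has compact support in $y$. The asymptotics of $H_0^{(1)}$ give, for almost every $\omega\in(0,\omega_0)$,
$$
r^{1/2}\tilde z(\omega,y)=\frac{e^{i\pi/4+i\kappa r}}{\sqrt{8\pi\kappa}}\,\frac{Q(\xi)\hat F_\ell(\xi)}{2(1+p)}+o(1),
$$
and a derivative produces a factor $i\xi$. For $\omega>\omega_0$ there is exponential decay. On $\Sigma$ we have $|\xi|^2=p$ and $c^2\omega^2=p(p+2)$, so by \eqref{eq:Q} the vector part of $Q\hat F_\ell$ is $c\omega\xi/p$ times its scalar part. This proves \eqref{eq:conv} almost everywhere. By \eqref{eq:point} and \eqref{eq:atom}, the left side of \eqref{eq:conv} is bounded by $C\beta$ plus a function that tends to zero in $L^2$. Dominated convergence completes the proof.
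\end{proof}

We turn to products. The next lemma is where angular regularity is used: each factor after the first gains $\rho^{-1/2}$, and the convolution takes place in the plane rather than in $\R^3$.

\begin{lemma}\label{lem:prod}
Let $\rho\ge2$ and $j\in\{2,3\}$. Let $z_1,\dots,z_j$ be axisymmetric with integrable Fourier transforms, and let $f$ be a product of one Cartesian component of each. Then, with $u_i=\phi_\rho*[z_i]$,
$$
(|\eta|+\rho^{-1})^{1/2}|\widehat{\chi_\rho f}(\omega,\eta)|\lesssim\rho^{-(j-1)/2}\,(u_1*\dots*u_j)(\omega,|\eta|).
$$
\end{lemma}

\begin{proof}
Expand each factor in its angular modes $|m_i|\le1$, and write each mode as a Hankel transform. Put $k_0=|\eta|$ and $m_0=\sum_{i\ge1} m_i$. Then $\widehat{\chi_\rho f}$ is a finite sum of integrals, over $\omega_1+\dots+\omega_j=\omega$ and $k_1,\dots,k_j>0$, of functions bounded by
$$
C\,\Big|\int\chi_\rho\prod_{i=0}^jJ_{m_i}(k_ir)\,r\,dr\Big|\ \prod_{i=1}^jk_i^{1/2}[z_i](\omega_i,k_i).
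$$
By \eqref{eq:J} and integration by parts, the integral in $r$ is at most
$$
C\rho\prod_{i=0}^j\ang{\rho k_i}^{-1/2}\sum_\pm\phi_\rho(k_0\pm k_1\pm\dots\pm k_j).
$$
Now use $k_i^{1/2}\ang{\rho k_i}^{-1/2}\le\rho^{-1/2}$ for $i\ge1$, and $\ang{\rho k_0}^{-1/2}\approx\rho^{-1/2}(k_0+\rho^{-1})^{-1/2}$. The signs are accounted for by the evenness of $[z_i]$ in $k$. Since $\phi_\rho\lesssim\phi_\rho*\phi_\rho$, one smoothing can be attached to each factor.
\end{proof}

The trivial bound $W_\sigma*W_\sigma\lesssim\sigma^{-1}$ is of no use. Any bound $\sigma^{-1/2}$, with $\sigma=\rho^{-1}$, would only cancel the gain in Lemma~\ref{lem:prod}. The point of the next lemma is that one does strictly better near $\Gamma$.

\begin{lemma}\label{lem:conv}
Let $0<\sigma'\le\sigma\le1$. Then
\begin{equation}\label{eq:W1}
\|W_\sigma\|_{L^1}\lesssim1,\qquad\|W_\sigma\|_{L^2}\lesssim\sigma^{-1/2},\qquad\|W_\sigma*W_{\sigma'}\|_{L^2}\lesssim(\sigma\sigma')^{-1/6}.
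\end{equation}
Moreover there is $d_0>0$ such that, whenever $\delta(\zeta)\le d_0$,
\begin{equation}\label{eq:W2}
(W_\sigma*W_{\sigma'})(\zeta)\lesssim\sigma^{-1/2}\big(\sigma+\delta(\zeta)\big)^{1/8}|\zeta|^{-3/4}.
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from $\beta\in L^1\cap L^2$. Let $ds$ be arclength on $\Gamma$. On $\Gamma$ we have $\beta\,d\omega\lesssim|\omega|^{1/4}ds$. So $W_\sigma$ is dominated by a constant times the convolution in $k$ of $\sigma^{-1}\mathbf 1_{[-\sigma,\sigma]}$ with $ds+\mu_\sigma$. Here $\mu_\sigma$ is the measure $t^{-1/2}dt$ on the two segments $\{(\pm(\omega_0+t),0):0<t<C\sigma^2\}$.

The curve $\Gamma$ has contact of order at most three with any line, so van der Corput's lemma \cite[Chapter VIII]{St93} gives $|\widehat{ds}(X)|\lesssim\ang X^{-1/3}$. Also $|\hat\mu_\sigma(X)|\lesssim\min(\sigma,|X_1|^{-1/2})$. The fourth power of the $L^4$ norm of the Fourier transform of the majorant is therefore at most
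$$
C\int_{\R^2}\big(\ang X^{-4/3}+\min(\sigma^4,X_1^{-2})\big)\ang{\sigma X_2}^{-4}\,dX\lesssim\sigma^{-2/3}.
$$
Plancherel's theorem and H\"older's inequality give the third bound in \eqref{eq:W1}.

For \eqref{eq:W2}, fix $\zeta=(\omega,k)$ and write $\delta=\delta(\zeta)$. Integrating first in the second coordinate gives $W_\sigma*W_{\sigma'}(\zeta)\lesssim\sigma^{-1}\mathcal I$, where
$$
\mathcal I=\sum_{\pm,\pm}\int\beta(\omega_1)\beta(\omega_2)\,\mathbf 1\big\{|k\pm\Re\kappa(\omega_1)\pm\Re\kappa(\omega_2)|\le2\sigma\big\}\,d\omega_1 .
$$
Here $\omega_2=\omega-\omega_1$, and the integral is restricted to $\operatorname{Im}\kappa(\omega_i)\le\sigma$, $i=1,2$. We must show that
\begin{equation}\label{eq:I}
\mathcal I\lesssim\sigma^{1/2}(\sigma+\delta)^{1/8}|\zeta|^{-3/4}.
\end{equation}
Since $\mathcal I\lesssim\|\beta\|_{L^2}^2$ and $\zeta$ is bounded, we may assume that $\sigma\le d_0$ and that $|\zeta|/\sigma$ is large. Any contribution of size $O(\sigma/|\zeta|)$ is then acceptable, being at most $C(\sigma/|\zeta|)^{3/4}$.

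We first dispose of the region $|\omega_1|>\omega_0$; the region $|\omega_2|>\omega_0$ is symmetric. There $q(\omega_1)\lesssim\sigma$, so the integral of $\beta(\omega_1)$ is $O(\sigma)$. If $\omega_2$ is away from $\pm\omega_0$, then $\beta(\omega_2)\lesssim1$. Otherwise $\omega_2$ has the opposite sign to $\omega_1$, because $\zeta$ is close to $\Gamma$. In that case $|\omega|\lesssim q(\omega_2)^2+\sigma^2$ and $|k|\lesssim q(\omega_2)+\sigma$, so $\beta(\omega_2)\lesssim|\zeta|^{-1}$. In both cases the contribution is $O(\sigma/|\zeta|)$.

What remains is an integral over the pairs $\zeta_1,\zeta_2\in\Gamma$ whose sum $(\omega,k')$ lies on the segment $J=\{\omega\}\times[k-2\sigma,k+2\sigma]$. If $\tau_i$ are the unit tangents, then $\beta\,d\omega\lesssim ds$ implies
\begin{equation}\label{eq:jac}
\beta(\omega_1)\beta(\omega_2)\,|d\omega_1|\lesssim\frac{|dk'|}{|\tau_1\wedge\tau_2|}.
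\end{equation}
Regard $\Gamma$ as a parametrized closed curve, so that the origin is counted once on each branch. By compactness it suffices to treat a small neighbourhood of an arbitrary pair $(\zeta_1^0,\zeta_2^0)$. If $\zeta_1^0+\zeta_2^0\notin\Gamma$, there is no contribution once $d_0$ is small. Otherwise Lemma~\ref{lem:geom} leaves three cases, up to exchanging the indices.

\emph{(a) The tangents at $\zeta_1^0,\zeta_2^0$ are not parallel.} Addition is a local diffeomorphism, and \eqref{eq:jac} gives a contribution $O(\sigma)$.

\emph{(b) $\zeta_2^0=-\zeta_1^0\ne0$.} The points $\zeta_1$ and $-\zeta_2$ lie on one short arc of nonzero curvature. The chord joining them is the vector $(\omega,k')\in J$, of length comparable to $|\zeta|$. A chord of such an arc determines its endpoints, and $|\tau_1\wedge\tau_2|\approx|\zeta|$. So \eqref{eq:jac} gives $O(\sigma/|\zeta|)$.

\emph{(c) $\zeta_1^0=0$ and the tangents are parallel.} Both arcs are graphs of functions $g_1,g_2$ of the first coordinate, with $g_1(0)=g_1''(0)=0$. The contribution is at most
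$$
C\int|t|^{1/4}\,\mathbf 1\{|\Phi(t)|\le2\sigma\}\,dt,\qquad\Phi(t)=k-g_1(t)-g_2(\omega-t),
$$
over a short interval containing $0$. We may suppose that $|\Phi|\le2\sigma$ somewhere on it. We claim that, on this interval,
\begin{equation}\label{eq:Phi}
|\Phi''|\approx|\zeta|,\qquad|\Phi(0)|\lesssim\sigma+\delta .
\end{equation}
If $\zeta_2^0\ne0$, then $\zeta$ is near $\zeta_2^0$, $g_2''$ is bounded away from zero, $g_1''$ is small, and $|\Phi(0)|=\delta$. This gives \eqref{eq:Phi}.

If $\zeta_2^0=0$, then $g_1=g_2=g$ is odd with $g'''(0)\neq0$, so $|\Phi''(t)|=|g''(t)-g''(t-\omega)|\approx|\omega|$. Moreover $|g(t)+g(\omega-t)-g(\omega)|\le\frac12|g(\omega)|$ when the neighbourhood is small. Thus $|k-g(\omega)|\le2\sigma+\frac12|g(\omega)|$, and in particular $|\omega|\approx|\zeta|$. Now either $|k-g(\omega)|=\delta$, or $|k+g(\omega)|=\delta$. In the second case the last inequality gives $|g(\omega)|\lesssim\sigma+\delta$. This proves \eqref{eq:Phi}.

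Let $t_0=C_0((\sigma+\delta)/|\zeta|)^{1/2}$ with $C_0$ large. By the first part of \eqref{eq:Phi}, the set $\{|\Phi|\le2\sigma\}$ has measure $O((\sigma/|\zeta|)^{1/2})$. So $|t|\le t_0$ contributes $O(t_0^{1/4}(\sigma/|\zeta|)^{1/2})$. Suppose that $|t|\ge t_0$ and $|\Phi(t)|\le2\sigma$. Taylor's formula
$$
\Phi(0)=\Phi(t)-t\Phi'(t)+\tfrac12t^2\Phi''(t')
$$
and \eqref{eq:Phi} give $|\Phi'(t)|\gtrsim|\zeta||t|$. As $\Phi'$ is monotone, each dyadic range $|t|\approx T\ge t_0$ contributes $O(T^{1/4}\sigma/(|\zeta|T))$. Summing over $T$, the total in case (c) is at most
$$
Ct_0^{1/4}(\sigma/|\zeta|)^{1/2}\approx\sigma^{1/2}(\sigma+\delta)^{1/8}|\zeta|^{-5/8}.
$$
This proves \eqref{eq:I}.
\end{proof}

We can now show that the nonlinear terms belong to the space of sources.

\begin{proposition}\label{prop:nl}
Let $j\in\{2,3\}$, and let $B:(\R^4)^j\to\R^4$ be a multilinear map that commutes with the orthogonal maps fixing $e_1$. Then
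$$
\|B(\Res F^1,\dots,\Res F^j)\|_\Y\le C_B\prod_i\|F^i\|_\Y .
$$
If $\Res F=(b,v)$, then also $\|(Ub,0)\|_\Y\lesssim\|U\|\,\|F\|_\Y$ and $\|(U,0)\|_\Y\lesssim\|U\|$.
\end{proposition}

\begin{proof}
Normalize $\|F^i\|_\Y=1$ and put $G=B(\Res F^1,\dots,\Res F^j)$. We estimate the three terms of \eqref{eq:Y} for $G_\rho=\chi_\rho G$.

Let $\rho=1$. By \eqref{eq:atom}, the derivatives of $\Res F^i$ of order at most three lie on $A_1$ in $L^\infty_yL^2_{x_1}+L^2$, with bounded norm. Hence $\Res F^i$ is bounded in $H^3(A_1)$. It follows that $G_1$ is bounded in $H^3\cap L^1$, which suffices.

Let $\rho\ge2$. On the support of $\chi_\rho$ we may replace $\Res F^i$ by the corresponding function $z^\rho$. By Lemma~\ref{lem:prod} and \eqref{eq:major},
\begin{equation}\label{eq:G}
(|\eta|+\rho^{-1})^{1/2}|\hat G_\rho|\lesssim\rho^{-(j-1)/2}\,u^{*j},\qquad u=\sum_\sigma W_\sigma+w,\quad\|w\|_*\lesssim\rho^{-1/100},
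\end{equation}
where $u^{*j}$ is the $j$-fold convolution. The $W_\sigma$ are supported in a fixed compact set, and $\|w\|_{L^1}\lesssim\|w\|_*$. Thus \eqref{eq:W1} and Young's inequality give
$$
\|u\|_{L^2}\lesssim\rho^{1/2},\qquad\|u*u\|_*\lesssim\rho^{1/3},\qquad\|u*u*u\|_*\lesssim\rho^{1/3}\log\rho,
$$
and hence $\|u*u\|_{L^\infty}\lesssim\rho$ and $\|u*u*u\|_{L^\infty}\lesssim\rho^{5/6}$.

In both cases \eqref{eq:G} now yields $\|G_\rho\|_{H^3}\lesssim\rho^{-1/6}$ and $\|\hat G_\rho\|_{L^\infty}\lesssim\rho$. This controls the first two terms of \eqref{eq:Y}. For $j=3$ the right side of \eqref{eq:G} is $O(\rho^{-1/6})$, which also controls the third term.

It remains to bound the third term for $j=2$. We may assume that $\rho^{-1/40}\le d_0$, since for bounded $\rho$ it is dominated by the second term. We have
$$
\rho^{-1/2}\|u*w\|_{L^\infty}\le\rho^{-1/2}\|u\|_{L^2}\|w\|_{L^2}\lesssim\rho^{-1/100}.
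$$
On $\{\delta\le\rho^{-1/40}\}$, estimate \eqref{eq:W2} gives
$$
\rho^{-1/2}\sum_{\sigma,\sigma'}W_\sigma*W_{\sigma'}\lesssim\rho^{-1/2}\log\rho\sum_\sigma\frac{\sigma^{1/8}+\rho^{-1/320}}{\sigma^{1/2}|\zeta|^{3/4}}\lesssim\frac{\rho^{-1/320}\log\rho}{|\zeta|^{3/4}} .
$$
As $\epsilon<1/320$, the first assertion follows.

For the term $Ub$, observe that $U$ agrees on the support of $\chi_\rho$ with an axisymmetric function of $H^3$ norm $O(\rho^{-3}\|U\|)$. That function has a majorant of the form \eqref{eq:major}, and the argument above applies. The last assertion follows from $\|\chi_\ell U\|_{H^3}+\|\chi_\ell U\|_{L^1}\lesssim\ell^{-3/2}\|U\|$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Set $\mathcal T(F)=\mathcal N(\Res F)$. By \eqref{eq:N} and Proposition~\ref{prop:nl}, $\mathcal T$ maps $\Y$ to itself. For $F,F^*$ in the unit ball,
\begin{gather*}
\|\mathcal T(F)-(U,0)\|_\Y\le C\big(\|U\|+\|F\|_\Y\big)\|F\|_\Y,\\
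\|\mathcal T(F)-\mathcal T(F^*)\|_\Y\le C\big(\|U\|+\|F\|_\Y+\|F^*\|_\Y\big)\|F-F^*\|_\Y .
\end{gather*}
Choose $\mu_1$ small and then $\mu_0$ smaller. For $\|U\|\le\mu_0$, the map $\mathcal T$ is a contraction of the closed ball of radius $\mu_1$. Its fixed point satisfies
\begin{equation}\label{eq:fix}
\|F\|_\Y\lesssim\|U\|,\qquad\|F-(U,0)\|_\Y\lesssim\|U\|^2 .
\end{equation}

Let $b,\varphi$ be given by Proposition~\ref{prop:out}, and put $\psi=(1+b)e^{i\varphi}$. By \eqref{eq:decay}, $|b|<1/2$ and $|\psi-1|\lesssim\|U\|\ang r^{-1/2}$, and $\psi\to1$ at infinity. Equations \eqref{eq:lin} and \eqref{eq:N} show that $b,\varphi\in W^{2,s}_{\rm loc}$ for all $s<\infty$, and that $\psi$ solves \eqref{eq:GP}. Elliptic regularity makes it smooth.

Since $b=|\psi|-1$ is real, \eqref{eq:far} follows from \eqref{eq:conv} and Plancherel's theorem. Formula \eqref{eq:alin} follows from \eqref{eq:a}, \eqref{eq:fix} and the bound $|a|\lesssim\beta\|F\|_\Y$.

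The uniqueness statement is the following. Call a solution $\psi=(1+b)e^{i\varphi}$ of \eqref{eq:GP} \emph{small and outgoing} if its source $F=\mathcal N(b,\nabla\varphi)$ satisfies $\|F\|_\Y\le\mu_1$ and $(b,\nabla\varphi)=\Res F$. Such a source is a fixed point of $\mathcal T$ in the ball. It therefore determines $b$ and $\nabla\varphi$, and the condition $\psi\to1$ fixes the constant phase. This completes the proof of Theorem~\ref{thm:main}.

We turn to Theorem~\ref{thm:drag}. Multiplying \eqref{eq:GP} by $2\partial_1\bar\psi$ and taking real parts gives
$$
U\partial_1|\psi|^2=2\dv\Re(\nabla\psi\,\partial_1\bar\psi)-\partial_1\Big(|\nabla\psi|^2+\tfrac12(1-|\psi|^2)^2\Big).
$$
Integrate over a cylinder of radius $r$ about the axis. Its ends contribute nothing in the limit, because $z$ and $\nabla z$ tend to zero at infinity. We obtain
\begin{equation}\label{eq:flux}
\int_{|y|\le r}U\partial_1|\psi|^2\,dx=4\pi r\int_\R\big(\partial_1b\,\partial_rb+(1+b)^2v_1v_r\big)\,dx_1 ,
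\end{equation}
where $v_r=v\cdot(0,y/r)$. Let $r\to\infty$. The factor $(1+b)^2$ may be replaced by $1$, since $b\to0$ uniformly and $r\int|v|^2dx_1$ is bounded. By \eqref{eq:conv}, Plancherel's theorem and $c^2\omega^2=p(p+2)$,
$$
\Drag=4\int_0^{\omega_0}\omega\kappa\Big(1+\frac{p+2}p\Big)|a|^2\,d\omega .
$$
This is the first formula in \eqref{eq:drag}. The weight in it is bounded, so the second formula follows from \eqref{eq:alin}. If $a\ne0$ then $\Drag>0$. In that case \eqref{eq:flux} shows that the integral of $|\nabla\psi|^2$ over the surface of the cylinder is bounded below for large $r$, and the energy is infinite.

Finally, $\kappa''<0$ on $(0,\omega_0)$, and $-\kappa'$ maps this interval diffeomorphically onto $(-\sqrt{c^2/2-1},\infty)$. If $a\in C_c^\infty(0,\omega_0)$, stationary phase shows that the main term of \eqref{eq:far} equals \eqref{eq:ship}, extended by zero to the Mach cone, with an error $O(r^{-3/2})$ in $L^2(\R_{x_1})$. After multiplication by $r^{1/2}$, both expressions are bounded real-linear maps of $a\in L^2$ into $L^2(\R_{x_1})$, uniformly in $r$. For the first this is Plancherel's theorem, and for the second it follows from the substitution $x_1=-r\kappa'(\omega)$. The assertion for general $a$ follows by density. \qed

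\end{document}
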